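\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}

\def\eps{\varepsilon}
\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Sch{{\mathcal S}}
\def\d{{\partial}}
\def\ee{{\mathsf e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Coherent states under supercritical perturbations]{Coherent states for nonlinear Schr\"odinger systems under supercritical perturbations}
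\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study semi-classical wave packets for a defocusing cubic Schr\"odinger system in dimension $d=2,3$, at critical coupling. Hari proved that a packet polarized along an eigenvector of a long range matrix potential keeps its form and its polarization on bounded time intervals, and that this survives initial perturbations of size $\eps^\gamma$ in $H^1_\eps$ when $\gamma>d/8$. We prove this for every bounded Lipschitz potential which is smooth and has a gap near the classical trajectory, and for much larger perturbations. If $d=2$, any perturbation tending to zero is allowed. If $d=3$, the result holds for $\gamma>3/20$, below the exponent $1/4$ given by scaling, and it fails for $\gamma\le 1/8$. For perturbations located within distance $\eps^{1/4}$ of the packet, $1/8$ is the exact threshold.
\end{abstract}
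\maketitle

\section{Introduction}

Let $d\in\{2,3\}$ and $\Lambda>0$. This paper concerns the limit $\eps\to0$ in the system
\begin{equation}\label{NLS}
i\eps\d_t\psi^\eps+\frac{\eps^2}{2}\Delta\psi^\eps=V(x)\psi^\eps+\Lambda\eps^{1+d/2}|\psi^\eps|^2\psi^\eps ,
\end{equation}
where $\psi^\eps(t,x)\in\C^2$, $x\in\R^d$, and $V(x)$ is a Hermitian $2\times2$ matrix with eigenvalues $\lambda_-(x)\le\lambda_+(x)$. The initial datum is a perturbed coherent state,
\begin{equation}\label{data}
\psi^\eps(0,x)=\eps^{-d/4}e^{i\xi_0\cdot(x-x_0)/\eps}\,a\Big(\frac{x-x_0}{\sqrt\eps}\Big)\chi_0+\eta^\eps(x).
\end{equation}
Here $a\in\Sch(\R^d)$, $\eta^\eps\in H^1(\R^d;\C^2)$, and $\chi_0$ is a unit eigenvector of $V(x_0)$ for $\lambda_+(x_0)$. The mode $\lambda_-$ is treated in the same way. Errors are measured in the norm
\[
\|f\|_{H^1_\eps}=\|f\|_{L^2}+\|\eps\nabla f\|_{L^2}.
\]

With the power $\eps^{1+d/2}$, the envelope of the packet obeys a nonlinear equation. This was shown for scalar potentials by Carles and Fermanian Kammerer \cite{CF1}. They also treated systems in dimension one \cite{CF2}, with perturbations of size $\eps^\gamma$, $\gamma>1/4$. Systems in dimension two and three were studied by Hari \cite{Hari}. She assumes that $V$ is smooth and long range, that it has a uniform gap on $\R^d$, and that it is diagonal outside a compact set. These conditions give access to the Strichartz estimates of \cite{FR}. She then proves that $\psi^\eps$ stays close in $H^1_\eps$ to a polarized coherent state on bounded time intervals, provided that
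\[
\|\eta^\eps\|_{H^1_\eps}=O(\eps^\gamma),\qquad \gamma>d/8
\]
(see \cite[Theorem 1.7 and Remark 1.9]{Hari}).

We ask how large $\eta^\eps$ may be, and how little is needed from $V$. We shall see that the natural threshold is $(d-2)/8$ instead of $d/8$. As for the potential, the following is enough.

\begin{assumption}\label{ass}
$(i)$ $V$ is bounded and Lipschitz on $\R^d$.

$(ii)$ There is an open set $\Omega\ni x_0$ on which $V$ is $C^\infty$ and $\lambda_-<\lambda_+$.
\end{assumption}

On $\Omega$, the eigenvalues $\lambda_\pm$ and the eigenprojectors $\Pi_\pm$ are smooth. Outside $\Omega$ the eigenvalues may cross in any manner.

\begin{example}
The potentials of \cite{Hari} satisfy Assumption \ref{ass} with $\Omega=\R^d$. The periodic potential
\[
V(x)=\begin{pmatrix}\sin x_1&\sin x_2\\ \sin x_2&-\sin x_1\end{pmatrix}
\]
has conical crossings and no limit at infinity. It satisfies the assumption with $\Omega=\{(\sin x_1,\sin x_2)\ne0\}$.
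\end{example}

For fixed $\eps$, the potential is a bounded operator on $H^1$ and the nonlinearity is defocusing and $H^1$-subcritical. The standard theory \cite{Caz} therefore applies. The problem \eqref{NLS}--\eqref{data} has a unique solution in $C(\R;H^1)$, with conserved mass and energy. The flow is continuous on $H^1$ and on $H^1\cap L^2(|x|^2dx)$, and it preserves $H^2$.

\subsection{Classical trajectories}
Let
\[
\dot x(t)=\xi(t),\qquad \dot\xi(t)=-\nabla\lambda_+(x(t)),\qquad (x,\xi)(0)=(x_0,\xi_0).
\]
\emph{Throughout the paper, $T>0$ is a fixed time such that $x(t)\in\Omega$ for $0\le t\le T$.} The action is
\[
S(t)=\int_0^t\Big(\frac12|\xi(s)|^2-\lambda_+(x(s))\Big)ds .
\]
The polarization is carried along the trajectory by parallel transport \cite{Kato,Hag}. With $P(t)=\Pi_+(x(t))$, let $\dot\chi=[\dot P,P]\chi$ and $\chi(0)=\chi_0$. Then
\begin{equation}\label{transport}
|\chi|=1,\qquad P\chi=\chi,\qquad P\dot\chi=0 .
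\end{equation}

\subsection{The ansatz}
The envelope $u(t,z)\in\C$ is the solution of
\begin{equation}\label{profile}
i\d_tu+\frac12\Delta u=\frac12\big(\mathrm{Hess}\,\lambda_+(x(t))z\cdot z\big)u+\Lambda|u|^2u,\qquad u(0)=a.
\end{equation}
By \cite{Carles} (see \cite[Proposition 1.6]{Hari}), $u$ exists on $[0,T]$, its $L^2$ norm is constant, and $u(t)$ is bounded in $\Sch(\R^d)$. By \eqref{profile}, $\d_tu(t)$ is also bounded in $\Sch(\R^d)$. We set
\[
\varphi^\eps(t,x)=\eps^{-d/4}u\Big(t,\frac{x-x(t)}{\sqrt\eps}\Big)e^{i(S(t)+\xi(t)\cdot(x-x(t)))/\eps},\qquad
r^\eps=\psi^\eps-\varphi^\eps\chi(t),
\]
so that $r^\eps(0)=\eta^\eps$. We want to know when
\begin{equation}\label{conv}
\sup_{0\le t\le T}\|r^\eps(t)\|_{H^1_\eps}\longrightarrow0\qquad\text{as }\eps\to0 .
\end{equation}
In \cite{Hari}, the matrix $V$ is real and the packet is multiplied by an eigenvector field $\chi_+(x)$. For real $\chi_+$ we have $\chi(t)=\chi_+(x(t))$. The two ans\"atze then differ by $O(\sqrt\eps)$ in $H^1_\eps$, and the difference at $t=0$ can be included in $\eta^\eps$.

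\begin{notation}
Constants may depend on $V,\Lambda,a,x_0,\xi_0$ and $T$, but not on $\eps\in(0,1]$ or on $\eta^\eps$. We write $A\lesssim B$ for $A\le CB$ with such a constant. We write $\|\cdot\|_p$ for the $L^p(\R^d)$ norm, and $\ip{\cdot}{\cdot}$ for the Hermitian product of $\C^2$, linear in the first variable. The mass and the energy of the perturbation are measured by
\[
\delta_\eps=\sqrt\eps+\|\eta^\eps\|_2,\qquad
D_\eps=\sqrt\eps+\|\eta^\eps\|_{H^1_\eps}+\eps^{(d+2)/4}\|\eta^\eps\|_4^2 .
\]
\end{notation}

The Gagliardo--Nirenberg inequality gives
\begin{equation}\label{GN}
\eps^{(d+2)/4}\|\eta^\eps\|_4^2\lesssim\eps^{-(d-2)/4}\|\eta^\eps\|_{H^1_\eps}^2 .
\end{equation}
Our main result is three-dimensional.

\begin{theorem}\label{main}
Let $d=3$ and let Assumption \ref{ass} hold. There is $c>0$ such that, if
\begin{equation}\label{small}
D_\eps\le c\qquad\text{and}\qquad \delta_\eps^3D_\eps+\delta_\eps^2D_\eps^4\le c\sqrt\eps,
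\end{equation}
then
\[
\sup_{0\le t\le T}\|r^\eps(t)\|_2\lesssim\delta_\eps,\qquad \sup_{0\le t\le T}\|r^\eps(t)\|_{H^1_\eps}\lesssim D_\eps .
\]
\end{theorem}

\begin{corollary}\label{cor}
If $d=3$, then \eqref{conv} holds in each of the following cases:
\begin{itemize}
\item[(a)] $\|\eta^\eps\|_{H^1_\eps}=o(\eps^{3/20})$;
\item[(b)] $\|\eta^\eps\|_{H^1_\eps}+\eps^{5/4}\|\eta^\eps\|_4^2=o(\eps^{1/8})$.
\end{itemize}
\end{corollary}

\begin{proof}
In case (a), let $\nu=\max(\|\eta^\eps\|_{H^1_\eps},\eps^{1/4})$. By \eqref{GN}, $\delta_\eps\lesssim\nu$ and $D_\eps\lesssim\nu^2\eps^{-1/4}\to0$. Hence $\delta_\eps^3D_\eps\eps^{-1/2}\lesssim\nu^5\eps^{-3/4}\to0$ and $\delta_\eps^2D_\eps^4\eps^{-1/2}\lesssim\nu^{10}\eps^{-3/2}\to0$. In case (b), \eqref{small} follows from $\delta_\eps\le D_\eps=o(\eps^{1/8})$.
\end{proof}

\begin{remark}
In the variables of the envelope, a perturbation of size $\eps^\gamma$ in $H^1_\eps$ can have $\dot H^{1/2}$ norm of order $\eps^{\gamma-1/4}$. The space $\dot H^{1/2}(\R^3)$ is the scaling-critical one for the cubic equation. For $\gamma<1/4$ the perturbation is therefore unbounded in the critical norm, and the usual stability theory does not apply. The recent global theory below the energy space \cite{SZ} also works above the critical regularity.
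\end{remark}

In dimension two no rate is needed.

\begin{theorem}\label{2D}
Let $d=2$ and let Assumption \ref{ass} hold. There is $c>0$ such that, if $\sqrt\eps+\|\eta^\eps\|_{H^1_\eps}\le c$, then
\[
\sup_{0\le t\le T}\|r^\eps(t)\|_{H^1_\eps}\lesssim\sqrt\eps+\|\eta^\eps\|_{H^1_\eps}.
\]
Thus \eqref{conv} holds if and only if $\|\eta^\eps\|_{H^1_\eps}\to0$.
\end{theorem}

\subsection{Localized perturbations and optimality}
In dimension three some rate is necessary. We determine the exact exponent under a mild localization condition.

\begin{theorem}\label{sharp}
Let $d=3$, let Assumption \ref{ass} hold and let $\gamma>0$. Consider the families of perturbations such that
\begin{equation}\label{loc}
\|\eta^\eps\|_{H^1_\eps}=O(\eps^\gamma),\qquad \big\||x-x_0|\eta^\eps\big\|_2=O(\eps^{3/8}).
\end{equation}
The convergence \eqref{conv} holds for all of them if and only if $\gamma>1/8$. For $1/8<\gamma\le1/4$ we have, uniformly on $[0,T]$,
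\[
\|r^\eps(t)\|_2=O(\eps^\gamma),\qquad\|r^\eps(t)\|_{H^1_\eps}=O(\eps^{2\gamma-1/4}).
\]
\end{theorem}

For $\gamma\ge1/8$, the second condition in \eqref{loc} follows from the first if $\eta^\eps$ is supported in $\{|x-x_0|\le C\eps^{1/4}\}$. This region is much larger than the packet, whose width is $\sqrt\eps$.

\begin{remark}
One case is left open. If $d=3$ and nothing is known about $\eta^\eps$ except $\|\eta^\eps\|_{H^1_\eps}=O(\eps^\gamma)$, we prove \eqref{conv} for $\gamma>3/20$ and disprove it for $\gamma\le1/8$. We expect it to hold for $1/8<\gamma\le3/20$, but we prove this only under \eqref{loc} or under the $L^4$ condition of Corollary \ref{cor}(b). The large time and superposition results of \cite{Hari} are not discussed here.
\end{remark}

\section{Preliminaries}

From now on we take $x_0=0$ and set
\[
h=\sqrt\eps,\qquad x=hy,\qquad z=y-\frac{x(t)}h,\qquad V_h(y)=h^{-2}V(hy).
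\]
The function $\Psi(t,y)=h^{d/2}\psi^\eps(t,hy)$ solves
\begin{equation}\label{Psi}
i\d_t\Psi+\frac12\Delta\Psi=V_h\Psi+\Lambda|\Psi|^2\Psi .
\end{equation}
This rescaling preserves the $L^2$ norm. It turns $\eps\nabla_x$ into $h\nabla_y$, and $\eps^{(d+2)/4}\|\cdot\|_4^2$ into $h\|\cdot\|_4^2$. Inside expressions in the variable $y$, functions of $x$ such as $V$, $\Pi_\pm$ and the cutoffs below are evaluated at $x=hy$.

Fix a bounded open set $\Omega'$ with $x([0,T])\subset\Omega'$ and $\overline{\Omega'}\subset\Omega$. Fix $\zeta_0,\zeta\in C_c^\infty(\Omega';[0,1])$ with $\zeta_0=1$ near $x([0,T])$ and $\zeta=1$ on $\supp\zeta_0$. Let $K=\supp\zeta$.

\subsection{About dispersive estimates}
Only scalar propagators will be used. Let $\tilde\lambda_\pm\in C_c^\infty(\R^d;\R)$ be equal to $\lambda_\pm$ on $\Omega'$, and let
\[
H_\pm=-\frac12\Delta+h^{-2}\tilde\lambda_\pm(hy),\qquad U_\pm(t)=e^{-itH_\pm}.
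\]
For a smooth real potential with bounded derivatives of order at least two, Fujiwara \cite{Fuj1,Fuj2} proved that the semi-classical propagator maps $L^1$ to $L^\infty$ with norm $O((\eps|t|)^{-d/2})$ on a time interval independent of $\eps$. After rescaling and interpolation, there is $\tau_0>0$, independent of $h$, such that
\begin{equation}\label{disp}
\|U_\pm(t)f\|_q\lesssim|t|^{-d(\frac12-\frac1q)}\|f\|_{q'},\qquad 0<|t|\le\tau_0,\quad 2\le q\le\infty .
\end{equation}
By \cite{KT}, the Strichartz estimates follow, uniformly in $h$. Let $I=[t_0,t_1]\subset[0,T]$ and $i\d_tv=H_\pm v+g_1+g_2$ on $I$. Then
\begin{align}
\|v\|_{L^4(I;L^4)}&\lesssim\|v(t_0)\|_2+\|g_1\|_{L^1(I;L^2)}+\|g_2\|_{L^{4/3}(I;L^{4/3})}&&(d=2),\label{S2}\\
\|v\|_{L^2(I;L^6)}&\lesssim\|v(t_0)\|_2+\|g_1\|_{L^1(I;L^2)}+\|g_2\|_{L^2(I;L^{6/5})}&&(d=3).\label{S3}
\end{align}

The next lemma is what allows us to go below the critical scaling. It involves no derivative of $w$, and the term $Y$ comes with the factor $\mu^2$.

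\begin{lemma}\label{key}
Let $d=3$ and $I=[t_0,t_1]$ with $|I|\le\tau_0$. Suppose that
\[
\sup_{t\in I}\|w(t)\|_2\le\mu,\qquad Y:=\int_I\|w(t)\|_4^4\,dt<\infty .
\]
Let $v$ satisfy $|v|\le|w|$ and
\[
v(t)=v_1(t)-i\Lambda\int_{t_0}^tU_+(t-s)\big(|w|^2v\big)(s)\,ds .
\]
Then
\[
\int_I\!\int|w|^2|v|\,dy\,dt\lesssim\mu^2Y+\mu^{4/3}Y^{1/6}\|v_1\|_{L^2(I;L^6)} .
\]
\end{lemma}

\begin{proof}
Call $X_I$ the left hand side. It is finite, since $\int|w|^3\le\|w\|_2\|w\|_4^2$. Let $\tau>0$ and write $v=v_1+v_2+v_3$, where $v_2$ is the part of the integral with $t-s>\tau$ and $v_3$ is the part with $t-s\le\tau$.

We use \eqref{disp} with $q=\infty$. Since $\int_\tau^\infty t^{-3/2}dt=2\tau^{-1/2}$, we get $\|v_2\|_{L^1(I;L^\infty)}\le C_0\tau^{-1/2}X_I$. Choose $\tau=4C_0^2\mu^4$. Then
\[
\int_I\!\int|w|^2|v_2|\le C_0\mu^2\tau^{-1/2}X_I=\frac12X_I .
\]

Next, \eqref{disp} with $q=4$ and Young's inequality in time give
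\[
\|v_3\|_{L^{4/3}(I;L^4)}\lesssim\tau^{1/4}\big\||w|^3\big\|_{L^{4/3}(I;L^{4/3})}\lesssim\mu Y^{3/4}.
\]
Therefore
\[
\int_I\!\int|w|^2|v_3|\le\int_I\|w\|_2\|w\|_4\|v_3\|_4\,dt\lesssim\mu^2Y .
\]

Finally, $\|w\|_{12/5}\le\|w\|_2^{2/3}\|w\|_4^{1/3}$. Hence
\begin{equation}\label{125}
\big\||w|^2\big\|_{L^2(I;L^{6/5})}\le|I|^{1/3}\mu^{4/3}Y^{1/6},
\end{equation}
and H\"older's inequality bounds the contribution of $v_1$. We add the three estimates and absorb $\frac12X_I$.
\end{proof}

Splitting the Duhamel integral into a recent and a remote past is a classical device of scattering theory \cite{LS,GV2}. Under a bound on the critical norm, a Duhamel estimate is coupled with an interaction Morawetz inequality in \cite{LX}. Here the remote past is absorbed thanks to the mass alone.

\subsection{Strategy of the proof}\label{strategy}
After rescaling, $\varphi^\eps$ becomes
\[
\phi=e^{i\vartheta}u(t,z),\qquad\vartheta=h^{-2}S(t)+h^{-1}\xi(t)\cdot z .
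\]
We add a first adiabatic corrector, as in the linear theory \cite{Hag}:
\[
\Phi=\phi\,\mathbf c(t,hy),\qquad
\mathbf c(t,x)=\zeta_0(x)\big(\Pi_+(x)\chi(t)+h^2\chi_1(t)\big),\qquad
\chi_1=\frac{-i\dot\chi}{(\lambda_+-\lambda_-)(x(t))}.
\]
The residual is
\[
R=i\d_t\Phi+\frac12\Delta\Phi-V_h\Phi-\Lambda|\Phi|^2\Phi .
\]
The following lemma is proved in Section \ref{sec:corr}.

\begin{lemma}\label{ansatz}
For every $k\ge0$, the following bounds hold on $[0,T]\times\R^d$.
\begin{itemize}
\item[(i)] If $A$ is one of $\Phi$, $h^{-1}R$, $h^{-1}(\Phi-\phi\chi)$, then $|A|+|h\nabla A|+|h^2\d_tA|\lesssim\jb z^{-k}$.
\item[(ii)] If $A$ is one of $\Phi$, $h\d_{y_l}\Phi$, $h^2\d_t\Phi$, $V\Phi$, then $A$ vanishes for $hy\notin\supp\zeta_0$, and $|\Pi_-A|\lesssim h^2\jb z^{-k}$.
\end{itemize}
\end{lemma}

By (i), it is enough to estimate $w=\Psi-\Phi$. Let $\rho=|w|^2$ and $b=\RE\ip\Phi w$. Then
\begin{equation}\label{eqw}
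i\d_tw+\frac12\Delta w=V_hw+F,\qquad F=\Lambda|\Psi|^2w+\Lambda(\rho+2b)\Phi-R .
\end{equation}
If $B\in C_c^\infty(\Omega')$ is a scalar multiple of $\Pi_\pm$, then $BV=\tilde\lambda_\pm B$. So $Bw$ solves an equation with a scalar potential:
\begin{equation}\label{eqB}
(i\d_t-H_\pm)(Bw)=BF+(\nabla_xB)\cdot h\nabla w+\frac{h^2}2(\Delta_xB)\,w .
\end{equation}

The growth of the mass and of the energy of $w$ will be controlled by the single quantity
\[
X(t)=\int_0^t\!\int|w|^2|v|\,dy\,ds,\qquad v=\zeta\Pi_+w .
\]
If $w$ has size $\delta$ in $L^2$, we need $X\ll\delta^2$. When $d=3$, the interaction Morawetz inequality of \cite{CKSTT} bounds $Y=\int\|w\|_4^4\,dt$, and it requires no spectral information on $V$. H\"older's inequality gives $X\lesssim\delta Y^{1/2}$. This is enough only if $Y\ll\delta^2$, which leads to the critical exponent $\gamma=1/4$. With Lemma \ref{key}, it is essentially enough to have $Y\ll1$.

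Theorem \ref{main} is proved in Section \ref{sec:main}, Theorem \ref{2D} in Section \ref{sec:2D}, and Theorem \ref{sharp} in Section \ref{sec:loc}.

\section{Proof of the main result}\label{sec:main}

Sections \ref{sec:corr} to \ref{sec:boot} apply to both dimensions.

\subsection{Estimate of the corrected ansatz}\label{sec:corr}
\begin{proof}[Proof of Lemma \ref{ansatz}]
Call a function of $(t,z)$, depending on $h$, \emph{tame} if it and its time derivative are bounded in $\Sch(\R^d_z)$ uniformly in $t$ and $h$. We use two facts.

First, let $g(t,x)$ be smooth with polynomially bounded derivatives, and vanish to order $n$ at $x=x(t)$. By Taylor's formula, multiplication by $h^{-n}g(t,x(t)+hz)$ preserves tameness.

Second, at fixed $y$ we have $\d_tz=-\xi/h$, $h\nabla\vartheta=\xi$ and $h^2\d_t\vartheta=O(\jb z)$. So a function $A=e^{i\vartheta}\times(\text{tame})$ satisfies the bounds in (i).

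The first fact shows that $\Phi$ and $h^{-1}(\Phi-\phi\chi)$ have this form, because $\zeta_0\Pi_+\chi-\chi$ vanishes at $x(t)$. So does $h^{-2}\Pi_-\Phi=\phi\,\zeta_0\Pi_-\chi_1$. This gives (ii), since $\Pi_-$ commutes with $\d_t$ and with $V$, and $[h\nabla_y,\Pi_-]=O(h^2)$.

It remains to treat $R$. Let $\mathcal T(t,x)$ be the second order Taylor polynomial of $\lambda_+$ at $x(t)$. By \eqref{profile},
\[
i\d_t\phi+\frac12\Delta\phi=h^{-2}\mathcal T\phi+\Lambda|\phi|^2\phi .
\]
Hence
\begin{multline*}
e^{-i\vartheta}R=u\Big[i(\d_t+\xi\cdot\nabla_x)\mathbf c+h^{-2}(\mathcal T-V)\mathbf c+\Lambda|u|^2(1-|\mathbf c|^2)\mathbf c\Big]\\
+h\nabla u\cdot\nabla_x\mathbf c+\frac{h^2}2u\,\Delta_x\mathbf c .
\end{multline*}
Write $\mathbf c=\mathbf c_0+h^2\mathbf c_1$. The function $(\mathcal T-V)\mathbf c_0=(\mathcal T-\lambda_+)\mathbf c_0$ vanishes to third order at $x(t)$, and $1-|\mathbf c_0|^2$ vanishes at $x(t)$. The only other term without a factor $h$ is $u$ times
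\[
i(\d_t+\xi\cdot\nabla_x)\mathbf c_0+(\mathcal T-V)\mathbf c_1 .
\]
At $x=x(t)$ this equals $i\dot\chi+(\lambda_+-V)\chi_1$, which is zero by \eqref{transport} and the choice of $\chi_1$. Thus $h^{-1}e^{-i\vartheta}R$ is tame.
\end{proof}

\subsection{Balance laws}\label{sec:laws}
Define
\[
G=\Lambda\Big(\frac12(\rho+2b)^2+|\Phi|^2\rho\Big)-2\RE\ip Rw .
\]
We regard $G$ as a function of $(t,y,w)$, and denote by $G_t$ and $G_y$ its derivatives at fixed $w$. Its differential in $w$ is $2\RE\ip F{dw}$. We also set
\begin{gather*}
j_k=\IM\ip{\d_kw}w,\qquad \sigma=2\IM\ip Fw,\qquad f_k=\ip{(\d_kV_h)w}w+G_{y_k},\\
p=\RE\ip Fw-G=\frac\Lambda2\rho^2+\Lambda b\rho+\RE\ip Rw .
\end{gather*}
With summation over repeated indices, equation \eqref{eqw} gives
\begin{gather}
\d_t\rho+\operatorname{div}j=\sigma,\label{mass}\\
\d_tj_k+\d_l\RE\ip{\d_kw}{\d_lw}-\frac14\d_k\Delta\rho+\d_kp=-f_k,\label{mom}\\
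\frac d{dt}\int\Big(\frac12|\nabla w|^2+\ip{V_hw}w+G\Big)=\int G_t .\label{energy}
\end{gather}
For \eqref{mom}, the contribution of $F$ to $\d_tj_k$ is
\[
2\RE\ip F{\d_kw}-\d_k\RE\ip Fw=-\d_kp-G_{y_k}.
\]
The contribution of $V_hw$ is $-\ip{(\d_kV_h)w}w$, because $V$ is Hermitian.

As usual, such computations are performed for smooth, decaying data. The resulting inequalities, integrated in time, extend to the data under consideration by continuity of the flow.

All the terms due to $\Phi$ and $R$ are controlled by the density
\[
\ee=|w|^2|v|+h^2|w|^3+|w|^2+h\jb z^{-2}|w| .
\]

\begin{lemma}\label{pointwise}
We have $h|f|\lesssim\ee$, and
\[
|\sigma|+\Big|G-\frac\Lambda2\rho^2\Big|+\Big|p-\frac\Lambda2\rho^2\Big|+h|G_y|+h^2|G_t|+|\IM\ip F{Vw}|\lesssim\jb z^{-2}\ee .
\]
\end{lemma}

\begin{proof}
The term $|\Psi|^2w$ does not contribute to $\sigma$ or to $\IM\ip F{Vw}$. So each quantity in the second estimate is a sum of terms of degree $1$, $2$ or $3$ in $w$.

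The terms of degree $1$ contain $R$, $h\nabla R$ or $h^2\d_tR$. By Lemma \ref{ansatz}(i) they are $O(h\jb z^{-4}|w|)$. The terms of degree $2$ are $O(\jb z^{-2}|w|^2)$.

The terms of degree $3$ are bounded by $C|w|^2|\ip Aw|$, with $A$ as in Lemma \ref{ansatz}(ii). Since $\zeta=1$ on the support of $A$,
\[
|\ip Aw|=|\ip Av+\ip{\Pi_-A}w|\lesssim\jb z^{-2}(|v|+h^2|w|).
\]
The bound on $f$ follows, because $|\nabla V_h|\lesssim h^{-1}$.
\end{proof}

\subsection{The bootstrap argument}\label{sec:boot}
Fix two numbers $\delta$ and $D$ with
\[
\delta_\eps\le\delta\le D,\qquad D_\eps\le D,
\]
and $D$ small. Let
\[
\mathcal D(t)=\|w(t)\|_2+\|h\nabla w(t)\|_2+h\|w(t)\|_4^2 .
\]
By Lemma \ref{ansatz}, $\|w(0)\|_2\lesssim\delta$ and $\mathcal D(0)\lesssim D$. Let $t_*$ be the largest time in $(0,T]$ such that
\begin{equation}\label{boot}
X(t)\le\delta^2\quad\text{and}\quad\mathcal D(t)\le1\qquad\text{for }0\le t\le t_* .
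\end{equation}

\begin{lemma}\label{apriori}
On $[0,t_*]$, with constants independent of $\delta$ and $D$,
\begin{equation}\label{bounds}
\|w(t)\|_2\lesssim\delta,\qquad\int_0^{t_*}\!\!\int\ee\lesssim\delta^2,\qquad\mathcal D(t)\lesssim D .
\end{equation}
If $D$ is small enough and $X(t_*)\le\delta^2/2$, then $t_*=T$.
\end{lemma}

\begin{proof}
By \eqref{boot}, $h^2\int|w|^3\le h^2\|w\|_2\|w\|_4^2\le h\|w\|_2$. Also $\jb z^{-2}\in L^2$. Hence
\[
\int\ee\le X'+C(\|w\|_2^2+h^2).
\]
By \eqref{mass} and Lemma \ref{pointwise}, $\frac d{dt}\|w\|_2^2\lesssim\int\ee$. Since $X\le\delta^2$ and $h\le\delta$, Gronwall's lemma gives the first two bounds in \eqref{bounds}.

Now multiply the integral on the left of \eqref{energy} by $h^2$. By the estimates above, the product equals
\[
\frac12\|h\nabla w\|_2^2+\frac\Lambda2h^2\|w\|_4^4+O(\delta^2).
\]
Its variation on $[0,t_*]$ is at most $h^2\iint|G_t|\lesssim\iint\ee\lesssim\delta^2$. This gives the third bound.

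For small $D$ we thus have $\mathcal D\le1/2$ on $[0,t_*]$. The last claim follows by continuity.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}
Let $d=3$. In the first two steps, $\delta$ and $D$ are arbitrary as above.

\smallbreak\noindent\textbf{Step one: Morawetz estimates.}
We show that
\begin{equation}\label{Mor}
\int_0^{t_*}\!\!\int_{hy\in K}|h\nabla w|^2\lesssim\delta D,\qquad
\int_0^{t_*}\|w\|_4^4\,dt\lesssim\frac{\delta^3D}h .
\end{equation}
The multipliers are those of \cite{LS} and \cite{CKSTT}; see \cite{CT} for systems.

Take $m(y)=h^{-1}\jb{hy}$. By \eqref{mom},
\[
\frac d{dt}\int\nabla m\cdot j=\int\Big(\d_{kl}m\,\RE\ip{\d_kw}{\d_lw}-\frac14\rho\,\Delta^2m+p\,\Delta m-\nabla m\cdot f\Big).
\]
Here $|\nabla m|\le1$, $\nabla^2m\ge h\jb{hy}^{-3}\mathrm{Id}$, $0\le\Delta m\lesssim h$ and $|\Delta^2m|\lesssim h^3$. By Lemma \ref{pointwise}, $p\ge-C\ee$, so the last three terms are bounded below by $-C\ee/h$. Moreover $\|j\|_1\lesssim\delta D/h$. Integrating in time and using \eqref{bounds}, we obtain the first estimate in \eqref{Mor}.

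Now take $m(y)=|y|$, approximated in the computation by $(\kappa^2+|y|^2)^{1/2}$ with $\kappa\to0$. Let
\[
\omega=\frac{y-y'}{|y-y'|},\qquad M(t)=\iint\omega\cdot j(y)\,\rho(y')\,dy\,dy' .
\]
We have $\Delta m=2/|y|$, and $-\Delta^2m$ is $8\pi$ times the Dirac mass. So \eqref{mass} and \eqref{mom} give
\begin{multline}\label{Mid}
M'=\iint\d_{kl}m(y-y')\Big(\RE\ip{\d_kw}{\d_lw}(y)\rho(y')-j_k(y)j_l(y')\Big)+2\pi\|w\|_4^4\\
+\iint\Big(\frac{2p(y)}{|y-y'|}-\omega\cdot f(y)\Big)\rho(y')+\iint\omega\cdot j(y)\,\sigma(y').
\end{multline}
The first integral is nonnegative. Indeed, $\nabla^2m$ is even and positive semi-definite, and for each direction $n$,
\[
2\,(n\cdot j(y))(n\cdot j(y'))\le|\d_nw(y)|^2\rho(y')+|\d_nw(y')|^2\rho(y).
\]
By Hardy's inequality,
\[
\sup_y\int\frac{\rho(y')}{|y-y'|}\,dy'\le2\|w\|_2\|\nabla\sqrt\rho\|_2 .
\]
Together with Lemma \ref{pointwise}, this yields
\begin{equation}\label{Mineq}
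M'\ge2\pi\|w\|_4^4+\iint\omega\cdot j(y)\,\sigma(y')-C\Big(\delta\|\nabla\sqrt\rho\|_2+\frac{\delta^2}h\Big)\int\ee .
\end{equation}
Since $|\nabla\sqrt\rho|\le|\nabla w|$, the last two terms are $O(\delta Dh^{-1}\int\ee)$. Also $|M|\lesssim\delta^3D/h$. The second estimate in \eqref{Mor} now follows from \eqref{bounds}.

\smallbreak\noindent\textbf{Step two: the cubic term.}
For $0\le t_1\le t_*$, let
\[
Y=\int_{t_1}^{t_*}\|w\|_4^4\,dt,\qquad L=\int_{t_1}^{t_*}\big\|\mathbf 1_{hy\in K}\,h\nabla w\big\|_2\,dt .
\]
We show that, if $Y\le1$, then
\begin{equation}\label{cubic}
X(t_*)-X(t_1)\lesssim\delta^2Y+\delta^{4/3}Y^{1/6}(\delta+L).
\end{equation}
Equation \eqref{eqB} with $B=\zeta\Pi_+$ reads
\[
(i\d_t-H_+)v=\Lambda|w|^2v+g_1+g_2,
\]
where
\[
|g_1|\lesssim|w|+|R|+\mathbf 1_{hy\in K}|h\nabla w|,\qquad|g_2|\lesssim|w|^2 .
\]
Cut $[t_1,t_*]$ into a bounded number of intervals $I$ of length at most $\tau_0$. On each of them, let $v_1$ solve $(i\d_t-H_+)v_1=g_1+g_2$, with $v_1=v$ at the left endpoint. By \eqref{S3}, \eqref{125} and \eqref{bounds},
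\[
\|v_1\|_{L^2(I;L^6)}\lesssim\delta+L+\delta^{4/3}Y^{1/6}\lesssim\delta+L .
\]
We apply Lemma \ref{key} with $\mu=C\delta$ and sum over the intervals. This proves \eqref{cubic}.

\smallbreak\noindent\textbf{Step three: conclusion.}
Take $\delta=\delta_\eps$, $D=D_\eps$ and $t_1=0$. By \eqref{Mor} and \eqref{small}, $Y\lesssim\delta^3D/h\le c$ and $\delta+L\lesssim(\delta D)^{1/2}$. For small $c$ we have $Y\le1$, and \eqref{cubic} gives
\[
X(t_*)\lesssim\delta^2\Big[\frac{\delta^3D}h+\Big(\frac{\delta^2D^4}h\Big)^{1/6}\Big]\lesssim c^{1/6}\delta^2 .
\]
If $c$ is small enough, Lemma \ref{apriori} gives $t_*=T$. The theorem follows from \eqref{bounds} and Lemma \ref{ansatz}(i). \qed

\section{About the two-dimensional case}\label{sec:2D}

We prove Theorem \ref{2D}. Take $\delta=D=D_\eps$. By \eqref{GN}, $\delta\lesssim\sqrt\eps+\|\eta^\eps\|_{H^1_\eps}$, so $\delta$ is small. It is enough to show that
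\begin{equation}\label{L4loc}
\|w\|_{L^4([0,t_*]\times\{hy\in K\})}\lesssim\delta .
\end{equation}
Indeed, H\"older's inequality and \eqref{bounds} then give $X(t_*)\lesssim\delta^3$, and Lemma \ref{apriori} concludes.

Equation \eqref{eqB} is available only above $\Omega'$, and its nonlinear term involves $w$ on the whole support of $B$. We close the estimate by working at all scales at once. For $x\in\Omega'$, let
\[
\ell(x)=\frac14\operatorname{dist}(x,\R^2\setminus\Omega').
\]
A \emph{box} is a set
\[
\mathcal B=I\times\{y:|hy-x|\le\ell(x)\},\qquad x\in\Omega',\quad|I|\le\ell(x),
\]
where $I$ is an interval. For $t\le t_*$, let $\Theta(t)$ be the supremum of $\|w\|_{L^4(\mathcal B)}$ over all boxes with $I\subset[0,t]$. We have $\Theta(0)=0$. The function $\Theta$ is continuous, since $|\Theta(t')-\Theta(t)|\le\|w\|_{L^4([t,t']\times\R^2)}$.

Consider a box with $I\subset[0,t]$, and write $\ell=\ell(x)$. If $\ell\le h^2$, the Gagliardo--Nirenberg inequality and \eqref{bounds} give
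\[
\|w\|_{L^4(\mathcal B)}^4\lesssim|I|\sup_I\|w\|_2^2\|\nabla w\|_2^2\lesssim\delta^4 .
\]

Suppose now that $\ell>h^2$. Take a cutoff $\zeta_x$ equal to $1$ on the ball of center $x$ and radius $\ell$, supported in the double ball, with $|\d^\alpha\zeta_x|\lesssim\ell^{-|\alpha|}$. We use \eqref{eqB} with $B=\zeta_x\Pi_\pm$. The norm in $L^1(I;L^2)$ of its last two terms is at most
\[
C|I|(\ell^{-1}+h^2\ell^{-2})\delta\lesssim\delta .
\]
Moreover $|F|\lesssim|w|^3+|w|+|R|$. We apply \eqref{S2} to both modes and add the results:
\[
\|w\|_{L^4(\mathcal B)}\lesssim\delta+\|w\|^3_{L^4(I\times\{|hy-x|\le2\ell\})} .
\]
If $|x'-x|\le2\ell$, then $\ell(x')\ge\ell/2$. So the set on the right is covered by a bounded number of boxes with time intervals contained in $I$.

We have proved that $\Theta\le C\delta+C\Theta^3$ on $[0,t_*]$. For small $\delta$, continuity gives $\Theta(t_*)\le2C\delta$. Since $\ell$ is bounded below on $K$, a bounded number of boxes covers $[0,t_*]\times\{hy\in K\}$. This proves \eqref{L4loc}, and Theorem \ref{2D}. \qed

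\section{Localized perturbations}\label{sec:loc}

We prove Theorem \ref{sharp}, starting with the sufficiency of $\gamma>1/8$. We may assume that $\gamma\le1/4$. In this section, constants also depend on $\gamma$ and on the constants in \eqref{loc}. By \eqref{GN}, we can take
\[
\delta=C_1h^{2\gamma},\qquad D=C_1h^{4\gamma-1/2}
\]
in Section \ref{sec:boot}, with a suitable $C_1\ge1$. Then $D\to0$, $\delta\ge h^{1/2}$, and $\delta h^{-1/4}$ tends to zero like a power of $h$. Moreover $\||y|w(0)\|_2\lesssim h^{-1/4}$.

The loss in Corollary \ref{cor}(a) comes from the factor $D$ in \eqref{Mor}, which is much larger than $\delta$. It accounts for the nonlinear energy of $\eta^\eps$, which may turn into very fast waves. For localized data these waves are outgoing, and we show that they matter only for a short time.

\subsection{A weighted Morawetz estimate}
We combine the pseudo-conformal law \cite{GV1} with the functional $M$. Morawetz estimates with time weights were used by Nakanishi \cite{Nak}. Let $J=y+it\nabla$.

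\begin{lemma}\label{weighted}
For $0\le t\le t_*$,
\[
\|Jw(t)\|_2\lesssim h^{-1/4}+\frac{t\delta}h,\qquad
\int_0^ts\|w(s)\|_4^4\,ds\lesssim\delta^3\Big(h^{-1/4}+\frac{t\delta}h\Big).
\]
\end{lemma}

\begin{proof}
Let
\[
\mathcal P=\frac12\|Jw\|_2^2+t^2\int G=\frac12\int|y|^2\rho-t\int y\cdot j+t^2\int\Big(\frac12|\nabla w|^2+G\Big).
\]
From \eqref{mom} and \eqref{eqw} we obtain
\begin{gather*}
\frac d{dt}\int y\cdot j=\|\nabla w\|_2^2+3\int p-\int y\cdot f,\\
\frac d{dt}\int\ip{V_hw}w=\IM\int\ip{\d_kw}{(\d_kV_h)w}+2\IM\int\ip F{V_hw}.
\end{gather*}
Together with \eqref{mass} and \eqref{energy}, these identities give
\begin{multline*}
\mathcal P'=t\int(2G-3p)+t\RE\int\ip{J_kw}{(\d_kV_h)w}\\
+\int\Big(\frac12|y|^2\sigma+t\,y\cdot G_y+t^2G_t-2t^2\IM\ip F{V_hw}\Big).
\end{multline*}
By Lemma \ref{pointwise}, $2G-3p\le-\frac\Lambda2\rho^2+C\ee$. Since $x_0=0$, we have $|y|\lesssim\jb z(1+t/h)$. Using Lemma \ref{pointwise} again,
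\[
\mathcal P'\le C\frac{t\delta}h\|Jw\|_2+C\Big(1+\frac th\Big)^2\int\ee .
\]
By the definition of $G$, $\int G\ge-2\|R\|_2\|w\|_2\ge-Ch\delta$. Set $Z(t)=\sup_{s\le t}\|Jw(s)\|_2$. By \eqref{bounds},
\[
Z(t)^2\lesssim h^{-1/2}+\frac{t^2\delta}hZ(t)+\Big(1+\frac th\Big)^2\delta^2 .
\]
This gives the first estimate.

For the second, let $q=y\rho-tj=\RE\ip{Jw}w$, and
\[
\widetilde M=tM-\frac12\iint|y-y'|\rho(y)\rho(y')=-\iint\omega\cdot q(y)\,\rho(y').
\]
The second expression follows by exchanging $y$ and $y'$. Since $\|q\|_1\lesssim\delta Z$, we have $|\widetilde M|\lesssim\delta^3Z$. By \eqref{mass},
\[
\widetilde M'=tM'-\iint|y-y'|\rho(y)\sigma(y').
\]
We insert \eqref{Mineq}. The two terms containing $\sigma$ add up to
\[
\iint\omega\cdot\big(y'\rho(y)-q(y)\big)\sigma(y').
\]
By Lemma \ref{pointwise}, this is $O\big((\delta^2(1+t/h)+\delta Z)\int\ee\big)$. Moreover $t\nabla\rho=2\IM\ip{Jw}w$, so $t\|\nabla\sqrt\rho\|_2\le Z$. Therefore
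\[
\widetilde M'\ge2\pi t\|w\|_4^4-C\delta\Big(h^{-1/4}+\frac{t\delta}h\Big)\int\ee .
\]
We integrate in time and use \eqref{bounds}.
\end{proof}

\subsection{The case $\gamma>1/8$}
Let $t_1=\min(h^{1/2},t_*)$.

\smallbreak\noindent\textbf{Step one: short times.}
We have $X(t_1)\lesssim\delta\int_0^{t_1}\|w\|_4^2\,dt$. On $[0,h^2]$ we use $\|w\|_4^2\le h^{-1}$, which follows from \eqref{boot}. On the rest of $[0,t_1]$ we use the Cauchy--Schwarz inequality and Lemma \ref{weighted}. Since $t_1\delta/h\lesssim h^{-1/4}$,
\[
X(t_1)\lesssim\delta h+\delta\,|\log h|^{1/2}\big(\delta^3h^{-1/4}\big)^{1/2}=o(\delta^2).
\]

\smallbreak\noindent\textbf{Step two: later times.}
Suppose that $t_*>t_1=h^{1/2}$. By Lemma \ref{weighted},
\[
\int_{t/2}^t\|w\|_4^4\,ds\lesssim\frac{\delta^3h^{-1/4}}t+\frac{\delta^4}h .
\]
We sum over the times $t=2^{-n}t_*\ge h^{1/2}$. With the notation of \eqref{cubic},
\[
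Y\lesssim(\delta h^{-1/4})^3+(\delta h^{-1/4})^4|\log h|\longrightarrow0 .
\]
For $hy\in K$ we have $t|h\nabla w|\le h|Jw|+C|w|$. By Lemma \ref{weighted},
\[
\big\|\mathbf 1_{hy\in K}\,h\nabla w\big\|_2\lesssim\frac{h^{3/4}+\delta}t\lesssim\frac\delta t,
\]
so $L\lesssim\delta|\log h|$. Then \eqref{cubic} gives
\[
X(t_*)-X(t_1)\lesssim\delta^2\big(Y+\delta^{1/3}|\log h|\big)=o(\delta^2).
\]

The two steps show that $X(t_*)=o(\delta^2)$. By Lemma \ref{apriori}, $t_*=T$ for small $h$, and \eqref{bounds} gives the estimates of Theorem \ref{sharp}.

\subsection{The case $\gamma\le1/8$}
The obstruction is the nonlinear energy of the perturbation.

\begin{proposition}\label{nec}
Let $d=3$. If \eqref{conv} holds along a sequence $\eps\to0$, then $\eps^{5/4}\|\eta^\eps\|_4^2\to0$ along this sequence.
\end{proposition}

\begin{proof}
The energy of \eqref{Psi},
\[
\frac12\|h\nabla\Psi\|_2^2+\int\ip{V\Psi}\Psi+\frac\Lambda2h^2\|\Psi\|_4^4,
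\]
is conserved. By \eqref{conv}, the sum of its first two terms equals
\[
\Big(\frac12|\xi(t)|^2+\lambda_+(x(t))\Big)\|a\|_2^2+o(1)
\]
uniformly on $[0,T]$. The classical energy is constant. Hence
\[
h^2\|\Psi(t)\|_4^4=h^2\|\Psi(0)\|_4^4+o(1)\qquad\text{uniformly on }[0,T].
\]

We now apply \eqref{Mid} to $\Psi$ itself, that is, with $\Phi=R=0$. In that case $\sigma=0$, $p\ge0$ and $|f|\lesssim h^{-1}|\Psi|^2$. By \eqref{conv}, $\|\Psi\|_2+\|h\nabla\Psi\|_2$ is bounded, so $|M|\lesssim h^{-1}$. We obtain $\int_0^T\|\Psi\|_4^4\,dt\lesssim h^{-1}$.

Comparing the two estimates gives $Th^2\|\Psi(0)\|_4^4\le Ch+o(1)$. Since $\|\phi(0)\|_4=\|a\|_4$, the proposition follows.
\end{proof}

Let $g\in C_c^\infty(\R^3;\C^2)$ be nonzero, and take
\[
\eta^\eps(x)=\eps^{1/8-3/2}\,g\Big(\frac{x-x_0}\eps\Big).
\]
Concentrated data of this kind are the usual source of norm inflation \cite{CCT}. We have
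\[
\|\eta^\eps\|_{H^1_\eps}=O(\eps^{1/8}),\qquad\big\||x-x_0|\eta^\eps\big\|_2=O(\eps^{9/8}),\qquad\eps^{5/4}\|\eta^\eps\|_4^2=\|g\|_4^2 .
\]
So \eqref{loc} holds for every $\gamma\le1/8$, while Proposition \ref{nec} shows that
\[
\liminf_{\eps\to0}\ \sup_{0\le t\le T}\|r^\eps(t)\|_{H^1_\eps}>0 .
\]
This completes the proof of Theorem \ref{sharp}. \qed

\end{document}
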